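\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bd}{\partial}

\title{The maximal softness of space-filling cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The {\em softness} of a cell $C\subset\R^3$ is $\rho\sqrt{2\pi/A}$, where $A$ is the surface area and $\rho$ is the supremum of the numbers $r$ such that every boundary point lies on a planar curve in $\bd C$ whose radius of curvature there is at least $r$. A two-sided circular disc has softness $1$. In 2024, Domokos, Goriely, G.~Horv\'ath and Reg\H{o}s suggested that no body is softer. We prove this for every cell whose boundary has a Lipschitz parametrization; the cell need not be convex, and it may have edges and cusps. We also construct lattice tilings whose cells have softness arbitrarily close to $1$, so the supremum of softness over space-filling cells is exactly $1$. For smooth surfaces, our inequality says that an immersed sphere of area $A$ has an elliptic point where both principal curvatures are at least $\sqrt{2\pi/A}$ in absolute value, and this is sharp. Finally, we give a short disproof of the coloring conjecture on which the original edge-bending approach to soft tilings was based.
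\end{abstract}

\maketitle

\section{Overview}

Smooth bodies do not tile space, while polyhedra do. The theory of soft cells grew out of the question of what lies in between: {\em how smooth can a space-filling shape be?}

The qualitative answer is now known. A boundary point of a cell is a {\em spike} if no smooth curve of the boundary passes through it, and a cell without spikes is {\em soft}. In the plane, the cells of a balanced normal tiling have at least two spikes on average \cite{DHR}. In space, Domokos, Goriely, G.~Horv\'ath and Reg\H{o}s \cite{DGHR24} removed all spikes from a large class of polyhedral tilings by bending their edges, and Ambrus and Dancs\'o \cite{AD} did so for every locally polyhedral tiling. Further soft tilings are constructed in \cite{DGHR25,Dom,Koc}.

Since the bending may take place in arbitrarily small neighborhoods of the nodes, a soft cell can be indistinguishable from a polyhedron. To tell how soft a cell really is, the authors of \cite{DGHR24} introduced a scale-invariant number $\sigma$, the {\em softness}. It vanishes on cells with a spike, and it equals $1/\sqrt2$ for the ball and $1$ for a two-sided disc. They computed it for several space-filling cells and left two questions open. Is the disc the softest of all shapes? And how soft can a space-filling cell be?

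This paper answers both questions. No cell with a Lipschitz boundary parametrization is softer than the disc, and space-filling cells come arbitrarily close to it.

The first statement is the difficult one. It is a spatial counterpart of a consequence of the Pestov--Ionin theorem \cite{PI}: a simple closed plane curve of curvature at most $1$ encloses area at least $\pi$. In space, however, the curvature is controlled in only one direction at each point. This direction may vary discontinuously, and nothing forces the curves of small curvature to join into a closed one. Topology also matters, since the inequality fails for tori.

The following heuristic explains the constant. Let a smooth sphere move inwards with speed equal to its smaller principal curvature $k_1$; such motions are studied in \cite{AS,LR}. Its area decreases at the rate $\int k_1(k_1+k_2)\ge\int k_1k_2=4\pi$. On the other hand, one expects a surface with $k_1\le1$ to survive as long as a shrinking unit circle, that is, for time $1/2$. This suggests $A\ge2\pi$. The flow is degenerate and may change the topology, and we do not use it. Instead, we encode the cell in a family of Riemannian metrics on a closed $5$-manifold, and follow the least area of a noncontractible sphere as the metric changes. Estimating the derivative of such a least area by the Gauss--Bonnet theorem is a technique of Hamilton \cite{Ham}, Perelman \cite{Per}, and Colding and Minicozzi \cite{CM}, developed for the Ricci flow. The metrics themselves, and the reduction of nonsmooth cells to smooth data, are the new ingredients.

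\section{Terminology and results}

A {\em cell} is a subset of $\R^3$ homeomorphic to a closed ball. A {\em lattice tiling} is a covering of $\R^3$ by the translates of a cell by the vectors of a lattice, with pairwise disjoint interiors. The {\em nerve} of a tiling records which families of cells have a common point. In the proofs, {\em smooth} means $C^\infty$.

\begin{definition}
A cell $C$ is {\em rectifiable} if $\bd C=\iota(S^2)$ for an injective Lipschitz map $\iota\colon S^2\to\R^3$. Its surface area $A(C)$ is the two-dimensional Hausdorff measure of $\bd C$.
\end{definition}

The inverse of $\iota$ need not be Lipschitz, so the zero angles typical of soft cells are allowed. For example, a cell is rectifiable if its boundary has a finite triangulation that is $C^1$ on each closed triangle.

\begin{definition}\label{def:softness}
An {\em arc through} $z\in\bd C$ is the union of two simple regular $C^2$ curves in $\bd C$, its {\em halves}, that start at $z$ in opposite directions and are otherwise disjoint. Its {\em radius} is the reciprocal of the larger of the two curvatures at $z$. Let $\rho(z)$ be the supremum of the radii of the planar arcs through $z$, or $0$ if there is none. The {\em softness} of $C$ is
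\[
\sigma(C)=\rho(C)\sqrt{\frac{2\pi}{A(C)}},\qquad\text{where}\quad\rho(C)=\inf_{z\in\bd C}\rho(z).
\]
If nonplanar arcs are admitted as well, we write $\rho^*(C)$ and $\sigma^*(C)$.
\end{definition}

In \cite{DGHR24}, the radius of a planar section is described by rolling two equal discs along its two sides. For a piecewise $C^2$ curve this gives the radius above. Clearly, $\sigma\le\sigma^*$. The following was put forward in \cite{DGHR24} when softness was introduced.

\begin{conjecture}[\cite{DGHR24}]
The softness of the two-sided disc, which is $1$, is the supremum of the softness of all bodies bounded by a topological sphere.
\end{conjecture}

Our main result proves the conjecture for rectifiable cells, even when nonplanar arcs are admitted.

\begin{theorem}\label{thm:main}
Every rectifiable cell satisfies $\sigma(C)\le\sigma^*(C)\le1$. Equivalently,
\[
A(C)\ge2\pi\,\rho^*(C)^2 .
\]
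\end{theorem}

The smooth case extends to immersed surfaces. Recall that a point is {\em elliptic} if the Gaussian curvature is positive there.

\begin{theorem}\label{thm:smooth}
Every $C^2$ immersed sphere of area $A$ in $\R^3$ has an elliptic point at which both principal curvatures have absolute value at least $\sqrt{2\pi/A}$. The constant $2\pi$ cannot be increased.
\end{theorem}

For comparison, the Gauss--Bonnet theorem provides a point where the {\em product} of the principal curvatures is at least $4\pi/A$. This gives no lower bound for the smaller one.

Next, we turn to tilings. The four symmetric soft versions of the truncated octahedron studied in \cite{DGHR25} have softness between $0.33$ and $0.48$. It was observed in \cite{DGHR24} that some lattice cells become softer when they are flattened. For a suitably chosen cell, flattening leads all the way to the bound of Theorem~\ref{thm:main}.

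\begin{theorem}\label{thm:tiling}
For every $\eps>0$ there is a lattice tiling of $\R^3$ by a rectifiable soft cell $C$ with $\sigma(C)>1-\eps$. It has the same nerve as the tiling by truncated octahedra. Consequently, the supremum of softness over rectifiable space-filling cells is $1$.
\end{theorem}

Our last result concerns the edge-bending algorithm of \cite{DGHR24}. A {\em polyhedral tiling} is a face-to-face tiling by convex polyhedra whose inradii and diameters are bounded away from $0$ and $\infty$. The tiling cuts a small sphere around each node into a cell complex; a polyhedron with this combinatorial type is the {\em vertex polyhedron} of the node. The algorithm needs a $2$-coloring of the vertices of each vertex polyhedron in which no face is monochromatic and one of the color classes induces a connected graph. It was conjectured that every polyhedron has such a coloring. Ambrus and Dancs\'o bypassed this conjecture and recorded it as open \cite[Section 2]{AD}. In fact, it had to be bypassed.

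\begin{theorem}\label{thm:color}
There is a simple polyhedron with $264$ vertices such that in every $2$-coloring of its vertices without a monochromatic face, both color classes are disconnected. It is the vertex polyhedron of a node of a polyhedral tiling.
\end{theorem}

We prove Theorem~\ref{thm:color} in Section~\ref{sec:color} and the two inequalities in Section~\ref{sec:main}. The examples showing that they are sharp are in Section~\ref{sec:examples}.

\section{Color classes cannot always be connected}\label{sec:color}

\begin{proof}[Proof of Theorem~\ref{thm:color}]
There are cubic, $3$-connected planar graphs without a Hamiltonian path \cite{GM}, and one of them has $88$ vertices \cite{Zam}. By Steinitz's theorem, this graph $H$ is the edge graph of a simple polyhedron. Let $P$ be obtained by truncating all its vertices. Then $P$ has $264$ vertices, which are partitioned into $88$ triangular faces, and its remaining edges correspond to the edges of $H$.

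Color the vertices of $P$ red and blue with no monochromatic face, and suppose that the blue class is connected. Keep those edges of $H$ whose counterparts in $P$ have two blue ends. Every triangle has a blue vertex, so the kept edges form a connected spanning subgraph of $H$. Every triangle has a red vertex, so this subgraph has maximum degree at most $2$. Hence it contains a Hamiltonian path of $H$, a contradiction. The same argument applies to the red class.

To obtain the tiling, put the origin in the interior of $P$ and subdivide the cube $[-1,1]^3$ by the cones over the faces of $P$. Repeated reflections in the faces of the cube produce a polyhedral tiling, whose vertex polyhedron at the origin is $P$.
\end{proof}

\section{No cell is softer than a disc}\label{sec:main}

The proof has two independent parts. We first bound the area of smooth maps that satisfy a differential inequality. Then we show that every cell with $\rho^*>1$ can be approximated by such maps. For the approximation to be possible, the inequality has to involve an auxiliary weight.

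Fix $0<a<1/4$. A {\em weighted map} on a manifold $X$ is a pair of smooth maps $p\colon X\to\R^3$ and $w\colon X\to[0,\infty)$. Given a smooth curve $\xi$ in $X$ with $\xi(0)=x$, we write $f'$ and $f''$ for the derivatives of $f\circ\xi$ at $0$. The curve need not be regular.

\begin{definition}\label{def:supported}
The weighted map $(p,w)$ is {\em supported by $\xi$ at $x$} if
\begin{equation}\label{eq:support}
w''+2\bigl(s+\sqrt{w(x)}\bigr)|p''|<2s\,|p'|^2\qquad\text{for every }s\in[a,1].
\end{equation}
It is {\em supported} if such a curve exists at every point.
\end{definition}

For $w=0$, condition \eqref{eq:support} holds if $p\circ\xi$ has unit speed and curvature less than $1$. There is a second way to satisfy it. Call a tangent vector $U$ at $x$ {\em steep} if $dw(U)+3|dp(U)|<0$. If $U$ is steep and $w(x)\le1/4$, then \eqref{eq:support} holds for a curve with $\xi'(0)=0$ and $\xi''(0)=U$.

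\begin{proposition}\label{prop:area}
Let $(p,w)$ be a supported weighted map on $S^2$. Then every smooth map $q\colon S^2\to\R^3$ with $|q-p|\le a$ has area at least $2\pi(1-2a)$.
\end{proposition}

\begin{proposition}\label{prop:approx}
Let $\iota\colon S^2\to\R^3$ be injective and Lipschitz, and let $0<k<1$. Assume that $S=\iota(S^2)$ contains an arc of radius greater than $1/k$ through each of its points. Then there is a supported weighted map $(p,w)$ on $S^2$ with $|p-\iota|\le a/2$.
\end{proposition}

\subsection{The area estimate}

We use one deep result, the theorem of Sacks and Uhlenbeck \cite{SU} (see also \cite{MY} and \cite[Chapter 18]{MT}): {\em if $M$ is a closed Riemannian manifold with $\pi_2(M)\ne0$, then among the noncontractible smooth maps $S^2\to M$ there is one of least area that is a branched minimal immersion.} For a branched minimal sphere $\Sigma$, the Gauss equation bounds the intrinsic curvature from above by the sectional curvature of $M$ on the tangent plane. Branch points only increase the total curvature. Thus, by the Gauss--Bonnet theorem,
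\begin{equation}\label{eq:GB}
\int_\Sigma\sec(T\Sigma)\,dA\ge4\pi .
\end{equation}

Our manifold will be $M=S^2\times T$, where $T$ is a flat $3$-torus. Its points are written as $(x,y)$, and vectors tangent to $T$ are called horizontal. Let $g_0$ be a metric on $S^2$ with Gaussian curvature $K_0$ and Laplacian $\Delta$. For $\psi\in C^\infty(M)$, consider the metric
\begin{equation}\label{eq:metric}
g=e^{2\psi}g_0+|dy|^2 .
\end{equation}
Gradients and Hessians $\nabla^2$ always refer to the product metric $g_0+|dy|^2$.

Let $e_1,e_2$ be a $g_0$-orthonormal basis at $x$, and put $V_i=e^{-\psi}e_i$. The $g$-unit bivector of a tangent plane $\Pi$ at $(x,y)$ can be written as
\[
b\,V_1\wedge V_2+P_1\wedge V_2+V_1\wedge P_2+B ,
\]
where $b\in\R$, the vectors $P_1,P_2$ are horizontal, and $B$ is a horizontal bivector. We set
\[
\kappa=e^{-\psi}b,\qquad Z_i=\kappa e_i+P_i,\qquad |P|^2=|P_1|^2+|P_2|^2 .
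\]

\begin{lemma}\label{lem:curv}
The sectional curvature of \eqref{eq:metric} is
\begin{equation}\label{eq:sec}
\sec(\Pi)=K_0\kappa^2-|\nabla_y\psi|^2b^2-\sum_{i=1}^2\Bigl(\nabla^2\psi(Z_i,Z_i)+d\psi(P_i)^2\Bigr).
\end{equation}
If $\psi$ depends on a parameter $s$, then the logarithmic derivative of the area element of $\Pi$ is $\bd_s\psi\cdot(|P|^2+2b^2)$.
\end{lemma}

\begin{proof}
The horizontal tori are flat and totally geodesic. The spheres $S^2\times\{y\}$ have second fundamental form $-g(\cdot,\cdot)\nabla_y\psi$, and constant horizontal fields are parallel in their normal bundles. For horizontal $P,P'$, the Gauss, Codazzi and Riccati equations give
\begin{align*}
R(V_1,V_2,V_2,V_1)&=e^{-2\psi}(K_0-\Delta\psi)-|\nabla_y\psi|^2,\\
R(P,V_j,V_j,V_i)&=-e^{-\psi}\,\nabla^2\psi(e_i,P)\qquad(i\ne j),\\
R(P,V_i,V_j,P')&=-\delta_{ij}\bigl(\nabla^2\psi(P,P')+d\psi(P)\,d\psi(P')\bigr).
\end{align*}
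All components that involve a horizontal bivector vanish. Evaluating $R$ on the bivector of $\Pi$ gives \eqref{eq:sec}.

The logarithmic derivative of the area element is $\frac12\operatorname{tr}_\Pi\bd_sg$. This is $\bd_s\psi$ times the sum of the squared lengths of the projections of $V_1$ and $V_2$ to $\Pi$, and these squared lengths are $b^2+|P_2|^2$ and $b^2+|P_1|^2$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:area}]
{\em Step 1: the metric $g_0$.} A curve $\xi$ defines the second order operator $f\mapsto f''$ at $\xi(0)$, whose principal symbol is positive semidefinite. Extend this operator smoothly to a neighborhood, keeping the symbol semidefinite. Inequality \eqref{eq:support} persists near $\xi(0)$, if $|p'|^2$ is read as the value of the symbol on $dp$. Its left side is convex in the operator, and its right side is linear. So we may patch these operators by a partition of unity, and then add a small multiple of an elliptic operator. The result has the form $L=\Delta+Y$, where $\Delta$ is the Laplacian of some metric $g_0$ and $Y$ is a vector field, and
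\[
Lw+2(s+\sqrt w)|Lp|<2s|\nabla p|^2\qquad\text{on }S^2\times[a,1].
\]
By compactness, there is a $\mu\in(0,a)$ such that for $s\in[a,1]$,
\begin{equation}\label{eq:L}
Lw+2r|Lp|\le2s|\nabla p|^2-\mu\qquad\text{whenever }0\le r\le\sqrt{s^2+w+\mu}.
\end{equation}

{\em Step 2: the function $\psi$.} Let $R^2=\max w+2$. Choose a smooth, even, periodic function $Q_1$ that equals $t^2$ for $|t|\le R$, is at least $R^2$ on the rest of the period centered at $0$, and satisfies $Q_1''\ge-a$. This is possible if the period is long enough. Let $T$ be the corresponding cubical torus, and define
\[
Q(y)=\sum_{j=1}^3Q_1(y_j),\qquad u(x,y)=Q\bigl(y-p(x)\bigr)-w(x).
\]
Then $\nabla^2Q\ge-a$. Near a point where $u\le1$, we have $u=|y-p|^2-w$ for a suitable lift of $y$ to $\R^3$.

For each $y$, the maximum of $u(\cdot,y)$ exceeds $1$. Otherwise $|y-p|\le1+\sqrt w$ at a maximum point, and \eqref{eq:support} with $s=1$ gives a curve through that point with
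\[
u''=2|p'|^2+2(p-y)\cdot p''-w''>0,
\]
which is impossible. Hence some small disc in $S^2$ is disjoint from $\{u(\cdot,y')\le1\}$ for all $y'$ near $y$. Solving a Poisson equation, we find a function on $S^2$ whose Laplacian is at least $K_0+2$ outside this disc. A partition of unity on $T$ now yields $\varphi\in C^\infty(M)$ with
\begin{equation}\label{eq:phi}
\Delta\varphi\ge K_0+2\qquad\text{on }\{u\le1\}.
\end{equation}

For $s\in[a,1-a]$ and positive constants $C,\eps,\beta$, put
\[
F=u-s^2,\qquad\psi=\log\eps+\varphi+e^{\beta F}-Cs,\qquad\chi=\beta e^{\beta F}.
\]
Let $g_s$ be the resulting metric \eqref{eq:metric}. Note that $\bd_s\psi=-2s\chi-C$.

{\em Step 3: the curvature bound.} We claim that $C$ can be chosen so that for every $\eps>0$, if $\beta$ is large enough, then all tangent planes satisfy
\begin{equation}\label{eq:claim}
\sec(\Pi)\le\Bigl(\frac{2s}{1-s}\,\chi+C\Bigr)\bigl(|P|^2+2b^2\bigr).
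\end{equation}
The constants $C_1,C_2,\dots$ below do not depend on $C$, $\eps$, $\beta$ or $s$. Write $H=\sum_i\nabla^2F(Z_i,Z_i)$. We have $\nabla^2\psi=\nabla^2\varphi+\chi\nabla^2F+\beta\chi\,dF\otimes dF$, and
\[
\sum_i\nabla^2\varphi(Z_i,Z_i)\ge(\Delta\varphi-1)\kappa^2-C_1|P|^2 .
\]
Therefore \eqref{eq:sec} implies
\begin{equation}\label{eq:secbound}
\sec(\Pi)\le(K_0-\Delta\varphi+1)\kappa^2+C_1|P|^2-\chi H-\beta\chi\sum_idF(Z_i)^2-\sum_id\psi(P_i)^2 .
\end{equation}
If $F\le\mu$, then $u\le(1-a)^2+\mu<1$, so the first term is at most $-\kappa^2$ by \eqref{eq:phi}. We distinguish three cases.

\smallskip
{\em Case $F\le-\mu$.} We have $|H|\le C_2(\kappa^2+|P|^2)$, and $\chi\le\beta e^{-\beta\mu}\le1/C_2$ for large $\beta$. Hence $\sec(\Pi)\le(C_1+1)|P|^2$.

\smallskip
{\em Case $F\ge\mu$.} Put $p_i=dp(e_i)$. Since $\nabla^2Q\ge-a$,
\[
H\ge-a\sum_i|P_i-\kappa p_i|^2-C_3\kappa^2\ge-2a|P|^2-C_4\kappa^2 .
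\]
In this region, $\psi\to\infty$ uniformly as $\beta\to\infty$. As $\kappa=e^{-\psi}b$, for large $\beta$ we have $C_4\kappa^2\le2ab^2$, and the first term of \eqref{eq:secbound} is at most $b^2$. Thus
\[
\sec(\Pi)\le(2a\chi+C_1+1)(|P|^2+b^2),
\]
and $2a\le2s/(1-s)$.

\smallskip
{\em Case $|F|\le\mu$.} Here $F=|y-p|^2-w-s^2$, so
\[
H=2\sum_i|P_i-\kappa p_i|^2+\kappa^2\bigl(2(p-y)\cdot Lp-Lw\bigr)-\kappa^2\,YF .
\]
Apply \eqref{eq:L} with $r=|y-p|$, together with the identity
\[
|P_i-\kappa p_i|^2-s|\kappa p_i|^2+\frac s{1-s}|P_i|^2=\frac{|P_i-(1-s)\kappa p_i|^2}{1-s}\ge0 .
\]
This gives
\[
H\ge-\frac{2s}{1-s}|P|^2+\kappa^2(\mu-YF).
\]
Now $YF\le\mu+C_5|\nabla_xF|^2$, and $\kappa\,dF(e_i)=dF(Z_i)-dF(P_i)$. Hence
\[
-\chi H\le\frac{2s}{1-s}\chi|P|^2+2C_5\chi\sum_idF(Z_i)^2+2C_5\chi\sum_idF(P_i)^2 .
\]
For $\beta\ge2C_5$, the middle term is absorbed by the fourth term of \eqref{eq:secbound}. For the last term, $d\psi(P_i)=\chi\,dF(P_i)+d\varphi(P_i)$ gives
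\begin{align*}
2C_5\chi\,dF(P_i)^2-d\psi(P_i)^2&\le\bigl(2C_5\chi-\tfrac12\chi^2\bigr)dF(P_i)^2+d\varphi(P_i)^2\\
&\le2C_5^2\,dF(P_i)^2+d\varphi(P_i)^2\le C_6|P_i|^2 .
\end{align*}
Thus $\sec(\Pi)\le\bigl(\frac{2s}{1-s}\chi+C_1+C_6\bigr)|P|^2$.

\smallskip
This proves \eqref{eq:claim} with $C=C_1+C_6+1$.

{\em Step 4: least area spheres.} Let $m(s)$ be the least area of a noncontractible sphere in $(M,g_s)$. It is a nonnegative continuous function of $s$. Fix $s<1-a$, and let $\Sigma$ be a branched minimal sphere that realizes $m(s)$. By Lemma~\ref{lem:curv}, \eqref{eq:claim} and \eqref{eq:GB},
\begin{align*}
\frac d{ds}\operatorname{Area}_{g_s}(\Sigma)&=-\int_\Sigma(2s\chi+C)(|P|^2+2b^2)\,dA\\
&\le-(1-s)\int_\Sigma\sec(T\Sigma)\,dA\le-4\pi(1-s).
\end{align*}
Since $\Sigma$ is a competitor for every value of the parameter, the upper right Dini derivative of $m$ at $s$ is at most $-4\pi(1-s)$. Consequently,
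\[
m(a)\ge\int_a^{1-a}4\pi(1-s)\,ds=2\pi(1-2a).
\]

The graph $x\mapsto(x,q(x))$ is a noncontractible sphere in $M$. For $s=a$ we have $F\le0$ on this graph, so there $\psi\le\log\eps+\max\varphi+1$, whatever $\beta$ is. Hence its $g_a$-area tends to the area of $q$ as $\eps\to0$. The proposition follows.
\end{proof}

\subsection{From cells to weighted maps}

In this subsection, we assume the hypotheses of Proposition~\ref{prop:approx}. We define the weighted map first on the vertices of a finite graph, then on a network of curves, and finally on the whole sphere. We write $\theta(t)=e^{-1/t}$ for $t>0$, and $\theta(t)=0$ for $t\le0$.

\begin{lemma}\label{lem:graph}
For every sufficiently small $\eta>0$, there are a finite loopless graph $G\subset S$ with edges of length at most $\eta$, and a function $w$ on its vertices with values in $[\eta/2,2\eta]$, such that each vertex $v$ has one of the following properties.
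\begin{enumerate}
\item[(I)] There is a unit speed path $\gamma$ with $\gamma(0)=v$ that consists of two edges, both $C^2$ curves of curvature less than $k$, and turns at $v$ by an angle $\vartheta\le\eta$. On its domain there is a continuous function $W$ with values in $[\eta/2,2\eta]$ such that $W(0)=w(v)$, $W\ge w$ at both ends of $\gamma$, and $W''=\eta-3\vartheta\delta_0$, where $\delta_0$ is the Dirac measure.
\item[(II)] There is a neighbor $v'$ of $v$ with $w(v)\ge w(v')+4|v-v'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Through each $z\in S$, choose an arc whose halves have curvature less than $k$ throughout and a common length $\ell_z\le\eta$. The open discs with centers $\iota^{-1}(z)$ and radii $\eta\ell_z^2/(24\operatorname{Lip}\iota)$ cover $S^2$. Pass to a finite subcover, with arcs $\gamma_j$, centers $z_j$ and half-lengths $\ell_j$. Each end of each $\gamma_j$ lies in the image of one of these discs, say the $i$th. Join it to $z_i$ by the image of a geodesic segment. We call this path a {\em spur}; its length is at most $\eta\ell_i^2/24$.

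These curves may cross each other infinitely often, so we reroute them. Let $G_0$ be a finite graph whose edges are subarcs of the halves of the $\gamma_j$, and let $\alpha$ be one of the arcs or spurs. Divide $\alpha$ into short pieces. Among the division points, include the vertices of $G_0$ on $\alpha$, and the center of $\alpha$ if it is an arc. First choose the pieces that start at a vertex $v$ of $G_0$. Make them so short that, apart from $v$, they meet only edges whose intersections with the piece accumulate at $v$. The rest of $\alpha$ stays away from the vertices, so it can be divided into pieces that meet at most one edge each. Whenever a piece meets $G_0$ in infinitely many points, replace its part between the first and the last of these points by the short subarc of an edge that joins them.

The new path has the same ends and division points as $\alpha$, and its union with $G_0$ is a finite graph. A short subarc of an edge is at most twice as long as its chord, so the length at most doubles. If $\alpha$ is an arc, more is true. Each modified piece contains an accumulation point of its intersections with the edge used. At such a point the two $C^2$ curves have the same tangent and the same curvature vector, by Taylor's formula. Their curvature vectors are uniformly continuous, so the corners created on a piece of length $\ell$ have angles $o(\ell)$, uniformly as the division is refined. Therefore the sum of all corner angles and the change in length can be made arbitrarily small.

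Reroute $\gamma_2,\gamma_3,\dots$ in turn along the graph formed by their predecessors, and denote the new paths by $\gamma_j$ again. Then reroute each spur along the union of all $\gamma_j$. What remains of the original spurs comes from finitely many geodesic segments. Hence the union $G$ of all the paths is a finite graph. We count all ends, centers and corners among its vertices, and subdivide loops.

Parametrize $\gamma_j$ by arc length. Let $W_j$ be the continuous function that equals $\eta$ at both ends, has second derivative $\eta$ between the corners, and whose derivative drops by $3\vartheta$ at each corner of angle $\vartheta$. If the divisions were fine enough, then $W_j$ is close to $\eta-\eta(\ell_j^2-t^2)/2$. In particular, it has values in $[\eta/2,2\eta]$, and it is less than $\eta-\eta\ell_j^2/3$ at $z_j$. For a vertex $v$, define
\[
w(v)=\min\bigl\{W_j(t)+4\operatorname{dist}_G(v,\gamma_j(t)):\ \gamma_j(t)\text{ is a vertex}\bigr\}.
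\]
A rerouted spur leading to $z_i$ has length at most $\eta\ell_i^2/12$. It follows that $\eta/2\le w\le2\eta$, and that the minimum is never attained at an end of a path $\gamma_j$. If it is attained with $\gamma_j(t)=v$, then the two edges of $\gamma_j$ adjacent to the parameter $t$ give (I). Otherwise, the first edge of a shortest path from $v$ to $\gamma_j(t)$ gives (II).
\end{proof}

A {\em network} is a connected union of finitely many smooth simple arcs in $S^2$, called {\em strands}, with the following properties. The strands have disjoint interiors, each end of a strand lands transversally on the interior of another strand, and no two ends coincide.

\begin{lemma}\label{lem:network}
There are a network $\N$ and a continuous map $(p,w)\colon\N\to\R^3\times(0,1/4)$, smooth on each strand, such that $|p-\iota|<a/2$ on $\N$ and the following hold.
\begin{enumerate}
\item[(i)] Each strand has a regular parametrization that supports $(p,w)$ at all of its points.
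\item[(ii)] At each end of a strand, the tangent vector pointing toward that end is steep.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:graph} with $\eta$ so small that
\begin{equation}\label{eq:eta}
2\eta+2k\bigl(s+\sqrt{3\eta}\bigr)<2s(1-2\eta)^2\qquad\text{for }s\in[a,1],
\end{equation}
and $\eta<a/100$. Say that $(p_1,w_1)$ lies {\em above} $(p_2,w_2)$ if $w_1-w_2>3|p_1-p_2|$. This is an open condition.

To each vertex $v$ we assign two {\em targets} and a weighted map $(p_v,w_v)$ on an interval around $0$. In case (II), both targets are $v'$, and we take $p_v\equiv v$ and $w_v(t)=w(v)-\delta t^2$ on $[-1,1]$, with small $\delta>0$. Then \eqref{eq:support} holds.

In case (I), the targets are the ends of $\gamma$. We convolve $\gamma$ and $W+\eta t^2/2$ with a narrow smooth kernel $K\ge0$, shortening the interval slightly. The resulting maps satisfy
\[
|p_v''|\le k+\vartheta K,\qquad w_v''=2\eta-3\vartheta K,\qquad|p_v'|\ge1-2\eta,\qquad w_v\le3\eta .
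\]
Since $2(s+\sqrt{w_v})\le3$, inequality \eqref{eq:eta} implies \eqref{eq:support}.

If $\delta$ and the kernels are small enough, then for every $v$, the value of $(p_v,w_v)$ at each end of its interval lies above $(p_z(t),w_z(t))$, where $z$ is the corresponding target and $t$ is any parameter close to $0$.

Next, we draw the strands. Thicken the embedded graph $\iota^{-1}(G)$, replacing its vertices by small discs and its edges by thin bands. The strand of $v$ crosses the disc of $v$ as a chord, and follows the relevant bands to the discs of its two targets. Strands that use the same band run parallel to each other. Inside each disc, the arriving ends are joined to distinct points of the chord by disjoint arcs. The drawing can be made smooth, with transversal landings. Parametrize the strand of $v$ by the domain of $(p_v,w_v)$, in such a way that all landing points on it have parameters close to $0$.

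It remains to make the values agree at the landing points. Let $t_1$ be the right end of the domain of $(p_v,w_v)$; left ends are treated symmetrically. Let $(D_p,D_w)$ be the value of the target strand at the landing point minus $(p_v,w_v)(t_1)$. Then $D_w+3|D_p|=-c$ for some $c>0$. Add $\omega(t)(D_p,D_w)$ to $(p_v,w_v)$, where
\[
\omega(t)=\theta(t-t_1+\delta')/\theta(\delta')
\]
and $\delta'>0$ is small. The weight does not increase, and it stays positive. The left side of \eqref{eq:support} decreases by at least $c\,\omega''$, while the right side decreases by at most $4|p_v'||D_p|\,\omega'$. As $\delta'\to0$, both $\omega''/\omega'$ on $(t_1-\delta',t_1]$ and $\omega'(t_1)$ tend to infinity uniformly. So (i) is preserved, and (ii) holds.

On the strand of $v$, both $p$ and $\iota$ stay within $5\eta$ of $v$, provided that the thickening is thin enough. Finally, let $\N$ be one connected component of the union of the strands.
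\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
Take the network of Lemma~\ref{lem:network}. Near a landing point, choose coordinates $(t,u)$ in which the continuing strand is $\{u=0\}$ and the ending strand is $\{t=0,\,u\ge0\}$. The formula $f(t,0)+f(0,u)-f(0,0)$, with $f(0,\cdot)$ extended smoothly to negative $u$, extends a function from $\N$ to a neighborhood of this point. Using also tubular neighborhoods of the strands and a partition of unity, we extend the given data to a weighted map $(p,w_0)$ on $S^2$ with $|p-\iota|\le a/2$. We will repair it away from $\N$ by increasing the weight.

Since $\N$ is connected, each complementary face, completed along its boundary, is a disc with corners. On each such disc, choose a smooth function $\zeta$ that is positive in the interior, vanishes to first order along the sides, and is a positive smooth multiple of $|t|u$ near the corners. Such a function has no interior critical points near the boundary. So we may arrange that its only interior critical point is a nondegenerate maximum. The function $h=\theta(\zeta)$ is smooth on $S^2$, and it vanishes on $\N$ together with all its derivatives. We show that $(p,w_0+Nh)$ is supported if $N$ is large. On $\N$ this follows from Lemma~\ref{lem:network}(i).

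Consider a point of a face close to $\N$. Near a side, use coordinates $(t,\zeta)$, where $t$ extends the parameter of the strand, and take the curve
\[
\xi(\tau)=(t+\tau,\ \zeta-\delta\tau^2/2).
\]
For small $\delta>0$, it supports $(p,w_0)$ by Lemma~\ref{lem:network}(i) and continuity. Moreover, $h''=-\delta h/\zeta^2$. Near a corner, take
\[
\xi(\tau)=(t,\ u-\tau^2/2).
\]
It supports $(p,w_0)$ by Lemma~\ref{lem:network}(ii) and continuity, and $h''=-h\,\bd_u\zeta/\zeta^2\le-h/(2u\zeta)$.

By compactness, there are constants $c,C>0$ such that near $\N$ these curves satisfy $|p''|\le C$, and \eqref{eq:support} holds for $(p,w_0)$ with margin at least $c$. On a smaller open neighborhood $\mathcal U$ of $\N$, they also satisfy $h''\le-(2C^2/c)h$. Replacing $w_0$ by $w_0+Nh$ increases the left side of \eqref{eq:support} by at most
\[
-\frac{2C^2}c\,Nh+2C\sqrt{Nh}\le\frac c2 .
\]
Thus the new weighted map is supported on $\mathcal U$ for every $N>0$.

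At each point of the compact set $S^2\setminus\mathcal U$, the function $h$ has a nonzero gradient or a nondegenerate maximum. Hence there are curves with uniformly bounded $2$-jets along which $h''\le-c'<0$. For these curves, the left side of \eqref{eq:support} is at most $-c'N+O(\sqrt N)$, which is negative for large $N$.
\end{proof}

\subsection{The two inequalities}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By scaling, it suffices to show that $\rho^*(C)>1$ implies $A(C)\ge2\pi$. Let $\iota$ parametrize $\bd C$, and choose $k<1$ with $1/k<\rho^*(C)$. Given $a$, Proposition~\ref{prop:approx} provides a supported weighted map $(p,w)$ with $|p-\iota|\le a/2$.

Mollifying $\iota$, we obtain smooth maps $q_n$ that converge to $\iota$ uniformly and in $W^{1,2}$. Their areas converge to the integral of the Jacobian of $\iota$, which is $A(C)$ by the area formula. For large $n$ we have $|q_n-p|\le a$, so Proposition~\ref{prop:area} gives $A(C)\ge2\pi(1-2a)$. Let $a\to0$.
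\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Suppose that a $C^2$ immersed sphere has no elliptic point where both principal curvatures have absolute value at least $1$. Then each point has a direction whose normal curvature has absolute value less than $1$. By compactness, the same holds for every smooth immersion $p$ that is sufficiently $C^2$-close. The unit speed geodesics in these directions support $(p,0)$, for every $a$. By Proposition~\ref{prop:area}, the area of $p$ is at least $2\pi$, and hence so is the original area.

After scaling, we obtain for every $r>\sqrt{A/2\pi}$ an elliptic point where both principal curvatures have absolute value at least $1/r$. A limit of such points has the required property. Sharpness is shown in Section~\ref{sec:spheroid}.
\end{proof}

\begin{remark}
The dimension of the ambient space plays no role in the proof of Theorem~\ref{thm:main}. The same inequality holds for the image of any injective Lipschitz map $S^2\to\R^n$.
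\end{remark}

\begin{remark}
Our argument passes to a limit, so it does not decide whether a cell with nonempty interior can have softness exactly $1$. We expect that it cannot.
\end{remark}

\section{Examples}\label{sec:examples}

\subsection{Space-filling cells of almost maximal softness}

The cells will be thin lenses over the unit disc, stacked like roof tiles. In this subsection, points of $\R^3$ are written as $(x,z)$ with $x\in\R^2$.

\begin{proof}[Proof of Theorem~\ref{thm:tiling}]
Let $\Lambda\subset\R^2$ be the triangular lattice with minimal distance $3/2$, ordered lexicographically. The open unit discs centered at $\Lambda$ cover the plane. Two of their boundary circles meet only if the centers are neighbors, and then they cross transversally. No three circles have a common point. Put
\[
f(x)=\frac{\theta(1-|x|^2)}{\sum_{\lambda\in\Lambda}\theta(1-|x-\lambda|^2)},\qquad g(x)=\sum_{\lambda<0}f(x-\lambda),
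\]
and
\begin{equation}\label{eq:lens}
C=\{(x,z):\ |x|\le1,\ g(x)\le z\le g(x)+f(x)\}.
\end{equation}
The functions $f$ and $g$ are smooth, and $f>0$ exactly on the open unit disc. So $C$ is a rectifiable cell. Its boundary consists of two smooth graphs that meet along a smooth closed curve, the {\em rim}. In particular, $C$ is soft.

On the vertical line over $x$, the cells $C+(\lambda,m)$ with $m\in\Z$ and $|x-\lambda|\le1$ cut out consecutive intervals of lengths $f(x-\lambda)$, ordered first by $m$ and then by $\lambda$. For each $m$, these lengths add up to $1$. Hence $C$ tiles space by the lattice $\Lambda\times\Z$.

We determine the nerve. Let $v_1,v_2,v_1+v_2$ be the positive minimal vectors of $\Lambda$, and let $v_3=(0,0,1)-v_1-v_2$. The cells belonging to the vertices of a lattice triangle form a sequence, whose steps repeat $v_1,v_2,v_3$ or $v_2,v_1,v_3$ periodically. Cells with a common point are among four consecutive terms of such a sequence. Conversely, any four consecutive terms have a common point, because any two of the three circles cross inside the third disc. Thus the maximal simplices of the nerve are the lattice translates of $\{0,v_i,v_i+v_j,v_1+v_2+v_3\}$, $i\ne j$. This is the standard triangulation dual to the tiling by truncated octahedra.

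The rim need not be planar, so we adjust the tiling in order to find planar arcs through its points. We use diffeomorphisms
\[
(x,z)\mapsto(x,z+\Psi(x,z)),
\]
where $\Psi$ is periodic under $\Lambda\times\Z$ and $|\bd_z\Psi|<1$. They preserve the lattice tiling, its nerve and the form \eqref{eq:lens}; we keep the notation $f,g$. Let $\alpha$ be a smooth even cutoff function that equals $1$ near $0$ and is supported in $(-1,1)$.

Distinct rims meet only in isolated points, which we call {\em nodes}. At a node $(x_0,z_0)$, exactly two rims meet, and their projections are transversal. So near the node, both rims lie on the graph of a smooth function $\Gamma$. Take
\[
\Psi=\bigl(z_0-\Gamma(x)\bigr)\,\alpha\bigl(|x-x_0|/\delta\bigr)\,\alpha\bigl((z-z_0)/\delta_1\bigr),\qquad0<\delta\ll\delta_1\ll1,
\]
and extend it periodically. Then $\bd_z\Psi=O(\delta/\delta_1)$. After doing this for each of the finitely many lattice classes of nodes, the rim is horizontal near every node.

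Let $E$ be a compact part of the rim of $C$ that contains no node, and outside which the rim is locally horizontal. Let $\alpha_1$ be a smooth function of the polar angle of $x$ that equals $1$ near $E$ and vanishes near the nodes of this rim. Take the periodic extension of
\[
\Psi=N(|x|-1)\,\alpha_1\cdot\alpha\bigl((|x|-1)/\delta\bigr)\,\alpha\bigl((z-g(x))/\delta_1\bigr),
\]
where $N$ is large, $\delta_1$ is small, and $\delta\ll\delta_1/N$. This map fixes all rims, and near $E$ it adds $N(|x|-1)$ to $g$. Hence we may assume that at each point of $E$, the second derivative of $g$ along the tangent line of the unit circle is positive.

Now let $0<\eps<1$. We claim that every point of $\bd C$ lies on a smooth planar arc whose projection to $\R^2$ is regular and has curvature at most $1+\eps$ at that point. Off the rim, take a vertical section. On the rim outside $E$, take the rim itself. At a point of $E$, let $\tau$ and $\nu$ be the tangential and the inward normal coordinates in $\R^2$. The unit circle is $\nu=\tau^2/2+O(\tau^4)$, and
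\[
g=l(\tau,\nu)+\tfrac12c\tau^2+O\bigl(|\tau\nu|+\nu^2+|\tau|^3\bigr),
\]
where $l$ is affine and $c>0$. The plane $z=l+c\nu/(1+\eps)$ meets the graph of $g$ in a smooth curve with projection $\nu=(1+\eps)\tau^2/2+O(|\tau|^3)$. Near $\tau=0$, this projection lies in the unit disc, so the curve lies in $\bd C$. The claim follows.

Finally, apply the affine map $(x,z)\mapsto(x,\eps z)$. It preserves lattice tilings and planarity. With respect to the arc length of their projections, the heights of the above arcs have second derivatives bounded in terms of $f$ and $g$ alone. So the image arcs have curvature at most $1+O(\eps)$ at the given points. The area of the image cell is $2\pi+O(\eps^2)$, and therefore its softness is at least $1-O(\eps)$. The last sentence of the theorem follows from Theorem~\ref{thm:main}.
\end{proof}

\subsection{Flat spheroids}\label{sec:spheroid}

Oblate spheroids were used in \cite{DGHR24} to illustrate softness. On the spheroid $|x|^2+z^2/\eps^2=1$ with $\eps<1$, the principal curvature in the direction of the parallel circles is $(|x|^2+z^2/\eps^4)^{-1/2}\le1$. The area tends to $2\pi$ as $\eps\to0$. Hence the constant in Theorem~\ref{thm:smooth} is sharp.

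\subsection{The role of topology}

The tube of radius $\eps$ around a unit circle is covered by circles of radius at least $1-\eps$, and its area is $4\pi^2\eps$. Thus the softness of solid tori is unbounded, and the assumption that the boundary is a sphere cannot be dropped from Theorem~\ref{thm:main}. In the proof, this assumption is what produces the term $4\pi$ in \eqref{eq:GB}.

\end{document}
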